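# A short proof of the Feynman–Kac–Itô formula for unbounded Schrödinger semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broderix, Leschke and Müller [J. Funct. Anal. **212** (2004), 287–323] studied magnetic Schrödinger operators $H$ whose scalar potential may tend to minus infinity sub-quadratically. They showed that $e^{-tH}$ is the maximal Carleman operator induced by a continuous Brownian-bridge kernel, and that the functions with Gaussian decay form an operator core. We give a short proof under the same hypotheses. We add the harmonic potential $\lambda|x|^2$, which makes the semigroup bounded, and control the limit $\lambda\downarrow0$ by a single inequality. The core and the domain are then identified by the uniqueness of Laplace transforms. Neither Nussbaum's theorem on symmetric semigroups nor the theory of Carleman operators is needed. The continuous kernels of the spectral projections follow in a few more lines.

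**Contents.** Introduction · 1. Results and Comments · 2. Proof of Lemma 1.4 · 3. Proof of Theorem 1.6 · 4. Proof of Corollary 1.8

## Introduction

The energy of a charged quantum particle in $\mathbb R^d$ is described by a Schrödinger operator $H=H(A,V)$ with vector potential $A$ and scalar potential $V$. The Feynman–Kac–Itô formula expresses the integral kernel of $e^{-tH}$ as an average over Brownian paths. For Kato-decomposable $V$ the semigroup is bounded, and both the formula and the continuity of the kernel are classical [Sim82, Szn98, BHL00]. A constant electric field, or a typical realization of an ergodic Gaussian random potential, falls outside this theory. In these cases $e^{-tH}$ is unbounded, and finding its domain becomes part of the problem.

Simon [Sim00] proved the formula on functions with Gaussian decay, for $A=0$ and continuous $V$ with sub-quadratic negative part. Broderix, Leschke and Müller [BLM04] admitted magnetic fields and local singularities, proved that the kernel is continuous, and extended the formula to the whole domain of $e^{-tH}$, which they determined. Theirs is the only proof of the full result that we know. It truncates the potential outside large balls and proves weighted convergence of the truncated kernels by a chain of Hölder and moment estimates. It then uses strong graph limits, a theorem of Nussbaum [Nus70], and Stone's results on adjoints of Carleman operators [Sto32].

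We start from the same facts about bounded semigroups, but we do not truncate. Sub-quadratic growth makes $V+\lambda|x|^2$ Kato decomposable for every $\lambda>0$, and the action depends linearly on $\lambda$. As a result, the computation that bounds the kernel also bounds the approximation error by a multiple of $\lambda$. This is Lemma 1.4, the only probabilistic step. The remainder is an elementary Hilbert-space lemma, proved in full, and Fubini's theorem.

Section 1 states the results, lists what is quoted from the literature, and gives the origin of the individual ideas. Sections 2–4 contain the proofs.

## 1. Results and Comments

### 1.1. Basic Notation and Definitions

Let $d\ge1$. All function spaces are taken over $\mathbb R^d$. A star denotes complex conjugation or the adjoint, and scalar products are antilinear in the first argument. The free heat kernel is
$$p_t(x,y):=(2\pi t)^{-d/2}e^{-|x-y|^2/(2t)}.$$
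A function $f$ lies in the *Kato class* $\mathcal K$ if
$$\lim_{t\downarrow0}\,\sup_x\int_0^t ds\int dy\;p_s(x,y)|f(y)|=0,$$
and in $\mathcal K_{\rm loc}$ if its product with the indicator function of any ball lies in $\mathcal K$. A real $f$ is *Kato decomposable*, written $f\in\mathcal K_\pm$, if $f^+\in\mathcal K_{\rm loc}$ and $f^-\in\mathcal K$. For $q\in\{2,\infty\}$ we put
$$L^q_{\rm G}:=\{\varphi:\ e^{\rho|\cdot|^2}\varphi\in L^q\text{ for some }\rho>0\},$$
so that $C_0^\infty\subset L^\infty_{\rm G}\subset L^2_{\rm G}\subset L^2$.

**Definition 1.1.** Let $A:\mathbb R^d\to\mathbb R^d$ and $V:\mathbb R^d\to\mathbb R$ be Borel functions. The hypotheses of [BLM04] are:

**(A)** $|A|^2$ and the distributional divergence $\nabla\cdot A$ belong to $L^2_{\rm loc}\cap\mathcal K_{\rm loc}$.

**(V)** $V=V_1+V_2$, where $V_1\in L^2_{\rm loc}\cap\mathcal K_\pm$ and, for each $\varepsilon>0$, there is $v_\varepsilon<\infty$ with $|V_2(x)|\le\varepsilon|x|^2+v_\varepsilon$ almost everywhere.

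Under these hypotheses $\frac12(i\nabla+A)^2+V$ is essentially self-adjoint on $C_0^\infty$ [HS92, Thm. 2.5]. Its closure is the *Schrödinger operator* $H(A,V)$. Functions of it, bounded or not, are defined by the spectral theorem.

Let $\mathbb E^t_{x,y}$ denote expectation for the Brownian bridge $b$ from $x$ to $y$ in time $t>0$. The vector $b(s)$ is Gaussian with mean $x+(y-x)s/t$, and its components are independent with variance $s(1-s/t)$. We set
$$S_t(A,V):=i\int_0^t db(s)\cdot A(b(s))+\frac i2\int_0^t ds\,(\nabla\cdot A)(b(s))+\int_0^t ds\,V(b(s)),$$
where the first term is an Itô integral, and
$$k_t[A,V](x,y):=p_t(x,y)\;\mathbb E^t_{x,y}\big[e^{-S_t(A,V)}\big].\tag{1.1}$$

Apart from the essential self-adjointness that defines $H(A,V)$, we quote two results.

**Proposition 1.2.**

(i) *Let $A$ satisfy (A), let $U\in L^2_{\rm loc}\cap\mathcal K_\pm$, and let $t>0$. Then $S_t(A,U)$ exists almost surely for all $x,y$, and $H(A,U)$ is bounded from below. The function $k_t[A,U]$ is bounded and continuous, and it is an integral kernel of $e^{-tH(A,U)}$ on $L^2$.*

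(ii) *Let $H_n$ and $H$ be self-adjoint operators with a common core on which $H_n\to H$ strongly. Then $G(H_n)\to G(H)$ strongly for every bounded continuous function $G$ on $\mathbb R$.*

**Remarks 1.3.**

(i) For $d\ge2$, part (i) is contained in [BHL00, Sect. 2 and Thm. 6.1]. For $d=1$ a gauge transformation removes $A$, and the case $A=0$ is treated in [Sim82, Sects. B.1 and B.7] and [Szn98, Chap. 1]. Part (ii) is [RS80, Thms. VIII.25(a) and VIII.20(b)]. The proof in [BLM04] also uses both parts.

(ii) If $V$ satisfies (V) and $\lambda>0$, then
$$V_\lambda:=V+\lambda|\cdot|^2\in L^2_{\rm loc}\cap\mathcal K_\pm,\tag{1.2}$$
because $V_2+\lambda|\cdot|^2$ is locally bounded and at least $-v_\lambda$. Moreover,
$$S_t(A,V_\lambda)=S_t(A,V)+\lambda Q,\qquad Q:=\int_0^t ds\,|b(s)|^2.\tag{1.3}$$
In particular, $S_t(A,V)$ exists almost surely.

### 1.2. Integral kernels for the semigroup and the spectral projections

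From now on $A$ satisfies (A) and $V$ satisfies (V). We abbreviate
$$H:=H(A,V),\qquad k_t:=k_t[A,V],\qquad H^\lambda:=H(A,V_\lambda),\qquad k^\lambda_t:=k_t[A,V_\lambda].$$

**Lemma 1.4.** *Let $t>0$. The expectation (1.1) converges absolutely. For every $\delta>0$ there is $a<\infty$ such that*
$$|k_t(x,y)|+\frac{|k_t(x,y)-k_t^\lambda(x,y)|}{\lambda}\le a\exp\Big\{-\frac{|x-y|^2}{4t}+\delta|x|^2+\delta|y|^2\Big\}\tag{1.4}$$
*for all $x,y\in\mathbb R^d$ and all $\lambda>0$. The kernel $k_t$ is continuous and Hermitian, that is, $k_t(x,y)=k_t(y,x)^*$.*

**Remarks 1.5.**

(i) Section 2 contains the proof.

(ii) The bound on the first term in (1.4) is [BLM04, Lemma 1.7(ii)]. We keep the Cauchy–Schwarz step of that proof and the Jensen estimate of [Sim00, Thm. 2.1]. Our observation is that, with the approximation (1.2), these two steps also bound the second term. This replaces the separate convergence argument of [BLM04, Lemma 2.2].

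(iii) Adding a multiple of $|x|^2$ to obtain a semibounded comparison operator is a device known from the self-adjointness theorem of Faris and Lavine [FL74].

The main result concerns the integral
$$(K_t\psi)(x):=\int dy\;k_t(x,y)\,\psi(y).\tag{1.5}$$

**Theorem 1.6** ([BLM04, Thm. 1.10]). *Let $t>0$. Then $k_t(x,\cdot)\in L^\infty_{\rm G}$ for every $x$, and $K_t\psi$ is a continuous function for every $\psi\in L^2$. Furthermore:*

(i) *The domain of $e^{-tH}$ is*
$$\operatorname{dom}(e^{-tH})=\{\psi\in L^2:\ K_t\psi\in L^2\},$$
*and it contains $L^2_{\rm G}$ as an operator core.*

(ii) *For every $\psi$ in this domain, $K_t\psi$ is a continuous representative of $e^{-tH}\psi$. Thus $e^{-tH}$ is the maximal Carleman operator induced by the continuous kernel $k_t$.*

(iii) *$e^{-tH}$ maps $L^2_{\rm G}$ into $L^\infty_{\rm G}$.*

**Remarks 1.7.**

(i) The theorem is proved in Section 3.

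(ii) The passage from semibounded operators to $H$ by means of Proposition 1.2(ii) goes back to [Sim00, Sect. 3]. We need it for only one function $G$, the Fermi function $(1+e^{-tE})^{-1}$.

(iii) The idea of deriving the core property from the invariance of $L^2_{\rm G}$ is taken from [BLM04], where Nussbaum's theorem is applied. That theorem, like its relatives in [Fr80, KL81], has to construct a self-adjoint generator. Here the generator is given, so a short orthogonality argument suffices. It is modelled on the invariant-domain criterion for unitary groups [RS80, Thm. VIII.10].

**Corollary 1.8** ([BLM04, Thm. 1.14 and Cor. 1.16]). *Let $F$ be a Borel function with $|F(E)|\le\gamma\min\{1,e^{-\tau E}\}$ on $\mathbb R$, where $\gamma,\tau>0$. For $0<t<\tau/2$ put*
$$f(x,y):=\big\langle k_t(\cdot,x),\,e^{2tH}F(H)\,k_t(\cdot,y)\big\rangle .$$

(i) *The function $f$ is continuous and independent of $t$, and $f(x,\cdot)\in L^2$ for every $x$. For each $\psi\in L^2$, the function $\int dy\,f(\cdot,y)\psi(y)$ is a continuous representative of $F(H)\psi$.*

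(ii) *If $\hat w$ is multiplication by $w\in L^\infty_{\rm G}$, then $F(H)\hat w$ is Hilbert–Schmidt, and*
$$\operatorname{Trace}\big[\hat w^*|F(H)|^2\hat w\big]=\int dx\,|w(x)|^2\int dy\,|f(x,y)|^2.\tag{1.6}$$

(iii) *These statements apply to the indicator function $F$ of any Borel set that is bounded from above. In that case the inner integral in (1.6) equals $f(x,x)$.*

**Remark 1.9.** The proof is in Section 4. Writing $F(H)$ with a semigroup factor on each side is the method of [Sim82, Thm. B.7.8] and [BLM04, Lemma 4.1]. Part (iii) needs no general theorem on traces of integral operators.

## 2. Proof of Lemma 1.4

We may assume $\delta<1/t$. Put $\varepsilon:=\delta/(4t)$ and write $\mathbb E$ for $\mathbb E^t_{x,y}$. We have $|e^{-S_t(A,V)}|=e^{-S_t(0,V)}$ and, for all $\lambda>0$,
$$1+\frac{1-e^{-\lambda Q}}{\lambda}\le1+Q\le(1+\varepsilon^{-1})\,e^{\varepsilon Q}.$$
By (1.3), the left-hand side of (1.4) is therefore at most $1+\varepsilon^{-1}$ times
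$$p_t(x,y)\,\mathbb E\big[e^{-S_t(0,V_\varepsilon)}e^{2\varepsilon Q}\big]\le\Big(k_t[0,2V_\varepsilon](x,y)\Big)^{1/2}\Big(p_t(x,y)\,\mathbb E\big[e^{4\varepsilon Q}\big]\Big)^{1/2},\tag{2.1}$$
where we used the Cauchy–Schwarz inequality. The first factor on the right is bounded in $(x,y)$ by (1.2) and Proposition 1.2(i).

For the second factor, let $\beta(s):=b(s)-\mathbb E[b(s)]$. Then $|b(s)|^2\le2(|x|^2+|y|^2+|\beta(s)|^2)$, and the components of $\beta(s)$ are independent centred Gaussians of variance at most $t/4$. Jensen's inequality gives
$$\mathbb E\big[e^{4\varepsilon Q}\big]\le\int_0^t\frac{ds}t\;\mathbb E\big[e^{\delta|b(s)|^2}\big]\le(1-\delta t)^{-d/2}\,e^{2\delta(|x|^2+|y|^2)}.$$
Inserting this into (2.1) proves both the absolute convergence of (1.1) and the bound (1.4).

Each $k_t^\lambda$ is a continuous kernel of a self-adjoint operator, hence Hermitian. By (1.4), $k^\lambda_t\to k_t$ locally uniformly as $\lambda\downarrow0$. So $k_t$ is continuous and Hermitian as well. ∎

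## 3. Proof of Theorem 1.6

The following lemma holds in any complex Hilbert space.

**Lemma 3.1.** *Let $H_n$ and $H$ be as in Proposition 1.2(ii), with each $H_n$ bounded from below. Let $D$ be a dense subspace such that, for all $\varphi\in D$ and $t>0$, the limit*
$$\varphi_t:=\lim_{n\to\infty}e^{-tH_n}\varphi$$
*exists and belongs to $D$. Then, for every $t>0$, the space $D$ is an operator core for $e^{-tH}$, and $e^{-tH}\varphi=\varphi_t$ for all $\varphi\in D$.*

*Proof.* The function $G(E):=(1+e^{-tE})^{-1}$ is continuous and bounded by $1$. Hence
$$\varphi=G(H_n)\big(\varphi+e^{-tH_n}\varphi\big)\longrightarrow G(H)(\varphi+\varphi_t)$$
for $\varphi\in D$. Since $G(H)$ is the inverse of $1+e^{-tH}$, we obtain $\varphi\in\operatorname{dom}(e^{-tH})$ and $e^{-tH}\varphi=\varphi_t\in D$, for every $t>0$.

Now fix $t$, and let $\psi\in\operatorname{dom}(e^{-tH})$ be orthogonal to $D$ in the graph scalar product. We must show that $\psi=0$. Let $\varphi\in D$, let $P$ be the spectral measure of $H$, and put
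$$\mu(dE):=\langle\psi,P(dE)\varphi\rangle,\qquad \nu(dE):=(1+e^{-2tE})\,\mu(dE).$$
For all $r\ge0$ we have $\int|\mu|(dE)\,e^{-rE}\le\|\psi\|\,\|e^{-rH}\varphi\|<\infty$. Thus $\nu$ is a finite complex measure, and
$$u(z):=\int\nu(dE)\,e^{-zE}$$
is continuous for $\operatorname{Re}z\ge0$ and holomorphic for $\operatorname{Re}z>0$. For $s>0$ the vector $e^{-sH}\varphi$ lies in $D$, so
$$u(s)=\langle\psi,e^{-sH}\varphi\rangle+\langle e^{-tH}\psi,e^{-tH}e^{-sH}\varphi\rangle=0.$$
Therefore $u$ vanishes identically. On the imaginary axis $u$ is the Fourier transform of $\nu$, so $\nu=0$ and hence $\mu=0$. In particular $\langle\psi,\varphi\rangle=\mu(\mathbb R)=0$. As $D$ is dense, $\psi=0$. ∎

*Proof of Theorem 1.6.* Let $0<\delta\le1/(16t)$. Since $2|x-y|^2\ge|x|^2-2|y|^2$, and likewise with $x$ and $y$ exchanged, (1.4) gives
$$|k_t(x,y)|+\frac{|k_t(x,y)-k_t^\lambda(x,y)|}{\lambda}\le a\min\big\{e^{5\delta|x|^2-\delta|y|^2},\;e^{5\delta|y|^2-\delta|x|^2}\big\}.\tag{3.1}$$
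The first bound shows that $k_t(x,\cdot)\in L^\infty_{\rm G}$. By dominated convergence, it also shows that $K_t\psi$ is continuous for every $\psi\in L^2$.

*The core.* Given $\varphi\in L^2_{\rm G}$, choose $\delta$ so small that $c:=\int dy\,e^{5\delta|y|^2}|\varphi(y)|$ is finite. Proposition 1.2(i) and the second bound in (3.1) yield, for almost every $x$,
$$|(K_t\varphi)(x)|+\lambda^{-1}\big|(K_t\varphi-e^{-tH^\lambda}\varphi)(x)\big|\le ac\,e^{-\delta|x|^2}.$$
So $K_t\varphi\in L^\infty_{\rm G}\subset L^2_{\rm G}$, and $e^{-tH^\lambda}\varphi\to K_t\varphi$ in $L^2$ as $\lambda\downarrow0$. This holds for every $t>0$. On the common core $C_0^\infty$, the difference $H^\lambda-H=\lambda|\cdot|^2$ tends strongly to zero. Thus Lemma 3.1 applies along $\lambda=1/n$ with $D=L^2_{\rm G}$. It shows that $L^2_{\rm G}$ is a core for $e^{-tH}$ and that $e^{-tH}=K_t$ on $L^2_{\rm G}$. In particular, (iii) holds.

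*The domain.* For $\varphi\in L^2_{\rm G}$ and arbitrary $\psi\in L^2$, the Hermiticity of $k_t$ and Fubini's theorem give
$$\int dx\;\varphi(x)^*\,(K_t\psi)(x)=\langle K_t\varphi,\psi\rangle=\langle e^{-tH}\varphi,\psi\rangle.\tag{3.2}$$
Fubini's theorem applies because, by the first bound in (3.1), the double integral of the absolute values is at most $ac\int dy\,e^{-\delta|y|^2}|\psi(y)|<\infty$.

If $\psi\in\operatorname{dom}(e^{-tH})$, the right-hand side of (3.2) equals $\langle\varphi,e^{-tH}\psi\rangle$. Letting $\varphi$ range over $C_0^\infty$, we find that $K_t\psi=e^{-tH}\psi$ almost everywhere. In particular, $K_t\psi\in L^2$.

Conversely, if $K_t\psi\in L^2$, then (3.2) reads $\langle e^{-tH}\varphi,\psi\rangle=\langle\varphi,K_t\psi\rangle$. This identity extends from the core $L^2_{\rm G}$ to all $\varphi\in\operatorname{dom}(e^{-tH})$. Since $e^{-tH}$ is self-adjoint, $\psi\in\operatorname{dom}(e^{-tH})$. This proves (i) and (ii). ∎

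**Remark 3.2.** The two remaining assertions of [BLM04, Lemma 1.7] were not needed above, and now follow quickly. First, $x\mapsto k_t(\cdot,x)=k_t(x,\cdot)^*$ is continuous into $L^2$, by (3.1) and dominated convergence. Second,
$$\int dy\;k_t(x,y)\,k_s(y,z)=k_{t+s}(x,z)\qquad\text{for all }x,z\in\mathbb R^d,\ s,t>0 .$$
Indeed, the left-hand side equals $\langle k_t(\cdot,x),k_s(\cdot,z)\rangle$, so both sides are continuous in $(x,z)$. By Theorem 1.6 and Fubini's theorem, both are kernels of $e^{-tH}e^{-sH}=e^{-(t+s)H}$ on $C_0^\infty$.

## 4. Proof of Corollary 1.8

Put $\kappa_x:=k_t(\cdot,x)$. By Theorem 1.6, the continuous representative of $e^{-tH}\eta$ is $x\mapsto\langle\kappa_x,\eta\rangle$ for every $\eta\in\operatorname{dom}(e^{-tH})$. For $0\le s\le\tau$ the operator $B_s:=e^{sH}F(H)$ is bounded and normal. The functional calculus gives the identities
$$F(H)=e^{-tH}B_t,\qquad B_t=e^{-tH}B_{2t},\qquad B_t^*=e^{-tH}B_{2t}^*\tag{4.1}$$
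on all of $L^2$.

The function $f(x,y)=\langle\kappa_x,B_{2t}\kappa_y\rangle$ is continuous by Remark 3.2. The last two identities in (4.1) show that, for every $x$,
$$f(\cdot,x)=B_t\kappa_x\in L^2,\qquad f(x,\cdot)^*=B_t^*\kappa_x\in L^2.\tag{4.2}$$
Hence $\int dy\,f(x,y)\psi(y)=\langle\kappa_x,B_t\psi\rangle$. By the first identity in (4.1), this is the continuous representative of $F(H)\psi$. An operator has at most one continuous kernel, so $f$ does not depend on $t$. This proves (i).

By (4.2), the normality of $B_t$, and (3.1),
$$\|f(\cdot,x)\|_2=\|f(x,\cdot)\|_2\le\|B_t\|\,\|\kappa_x\|_2\le C_\delta\,e^{5\delta|x|^2}$$
for every sufficiently small $\delta>0$. The kernel $f(x,y)w(y)$ of $F(H)\hat w$ is therefore square-integrable, and its squared norm is the right-hand side of (1.6). This proves (ii).

Finally, the indicator function of a set bounded from above satisfies the hypothesis on $F$. For such $F$ we have $B_t^*B_t=B_{2t}$, so
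$$\|f(x,\cdot)\|_2^2=\|B_t\kappa_x\|_2^2=\langle\kappa_x,B_{2t}\kappa_x\rangle=f(x,x).$$
This proves (iii). ∎
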